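\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Rees}{\mathcal{R}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\title{A short proof that differentials with Cohen-Macaulay Rees algebra are of linear type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a reduced, locally complete intersection algebra essentially of finite type over a field $k$ of characteristic zero. We give a short proof that if the Rees algebra of $\Omega_k(R)$ is Cohen-Macaulay, then $\edim R_\p\leq 2\dim R_\p-1$ at every non-minimal prime $\p$. This contains a theorem of Costantini and Dang, and requires neither their grading nor their hypothesis on embedding dimensions.
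\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a reduced algebra essentially of finite type over a field $k$ of characteristic zero, and suppose that $R$ is locally a complete intersection. Its module of K\"ahler differentials $\Omega_k(R)$ has projective dimension at most one. By a theorem of Avramov \cite{Avramov}, the Rees algebra $\Rees(\Omega_k(R))$ is Cohen-Macaulay as soon as
\begin{equation}\tag{$F_1$}
\edim R_\p\leq 2\dim R_\p-1\quad\text{for every non-minimal prime }\p .
\end{equation}

Simis, Ulrich and Vasconcelos proved the converse under the condition $F_0$, which says that $\edim R_\p\leq 2\dim R_\p$ for all $\p$, and asked whether this condition is necessary for their argument to hold \cite[3.1 and Question 3.3]{SUV2012}. In the graded case, Costantini and Dang showed that it can be omitted at the homogeneous maximal ideal \cite[3.3]{CD}.

\begin{thm}[\cite{CD}]\label{CDthm}
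Let $R$ be a standard graded algebra of positive dimension over a field $k$ of characteristic zero, defined by a homogeneous regular sequence. Suppose that
\begin{itemize}
\item[(i)] $\edim R_\p\leq 2\dim R_\p$ for all primes $\p$ not containing $R_+$;
\item[(ii)] $\Rees(\Omega_k(R))$ is Cohen-Macaulay.
\end{itemize}
Then every non-minimal homogeneous prime $\p$ satisfies $\edim R_\p\leq 2\dim R_\p-1$.
\end{thm}

Their proof invokes \cite[3.1]{SUV2012} at the non-maximal primes, treats dimension one separately, and changes the ground field. It then uses a structure theorem for Cohen-Macaulay Rees algebras \cite[4.7]{SUV2003} to reach a statement on Jacobian minors, which is settled with the Euler relations and the Eagon-Northcott complex.

The purpose of this note is to replace all of these steps by one comparison of lengths, valid at every prime and in every dimension. Besides Avramov's theorem, we use only standard commutative algebra. Our main result, Theorem~\ref{main}, shows that $F_1$ follows from the Cohen-Macaulay property alone. It therefore also answers the question of \cite{SUV2012}.

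As in \cite{SUV2012,CD}, we compare the transposed Jacobian matrix $\theta$ with a submatrix $\theta'$ formed by its last rows. However, we work with cokernels instead of ideals of minors. In a minimal counterexample, of dimension $d$, local duality forces $\ext{d}\coker\theta'^*$ and $\ext{d}\coker\theta^*$ to have the same length. The chain rule along a suitable arc shows that they do not.

\section{Preliminaries}\label{prelim}

We write $\mu$ for the minimal number of generators, $\lambda$ for length, and $(-)^*$ for the dual of a free module or the transpose of a matrix. The \emph{Rees algebra} $\Rees(E)$ of a finite module $E$ over a reduced Noetherian ring $R$ is the quotient of the symmetric algebra $\Sym(E)$ by its $R$-torsion. Its formation commutes with localization, and $E$ is \emph{of linear type} if $\Sym(E)=\Rees(E)$. If $(R,\m)$ is local of dimension $d\geq1$ and $E$ has rank $e\geq 1$, then
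\begin{equation}\label{dims}
\dim\Rees(E)=d+e,\qquad \dim\Rees(E)/\m\Rees(E)\leq d+e-1
\end{equation}
(see \cite[2.2 and 2.3]{SUV2003}).

Throughout, $k$ has characteristic zero. A reduced local complete intersection $(R,\m)$ of dimension $d$, essentially of finite type over $k$, can be written as
\begin{equation}\label{setting}
R=P/(f_1,\ldots,f_c),\qquad P=k[X_1,\ldots,X_n]_{\mathfrak n},
\end{equation}
where $\mathfrak n$ is a prime ideal and the polynomials $f_j$ form a regular sequence in $P$. Thus $\dim P=c+d$. Let $\Theta$ be the $n\times c$ matrix $(\partial f_j/\partial X_i)$, let $\theta$ be its image over $R$, and set $e=n-c$. Then $\Omega_k(R)=\coker\theta$. The residue field at a prime $\p$ of $R$ has transcendence degree $e-\dim R_\p$ over $k$, so the usual formula for the number of generators of a module of differentials \cite{Kunz} reads
\begin{equation}\label{mu}
\mu(\Omega_k(R)_\p)=\edim R_\p+e-\dim R_\p .
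\end{equation}
In particular, $\Omega_k(R)$ has rank $e\geq d$ and $\theta$ is injective. Moreover, the inequality in $F_1$ is equivalent to $\mu(\Omega_k(R)_\p)\leq\dim R_\p+e-1$.

\begin{thm}[{\cite[Propositions 3 and 4]{Avramov}}]\label{avramov}
Let $R$ be a Cohen-Macaulay local ring and let $0\to R^c\to R^n\to E\to0$ be exact. Suppose that $\mu(E_\p)\leq\dim R_\p+n-c-1$ for all non-minimal primes $\p$. Then $\Sym(E)$ is $R$-torsion-free, and the $c$ linear forms defining it in $R[T_1,\ldots,T_n]$ form a regular sequence.
\end{thm}

For a map $\varphi\colon G\to F$ of finite free modules, the degree $d$ strand of the Koszul complex of the linear forms defining $\Sym(\coker\varphi)$ is
\[
\mathbb K_d(\varphi)\colon\quad 0\to\ext{d}G\to\ext{d-1}G\otimes F\to\cdots\to G\otimes\Sym_{d-1}(F)\to\Sym_d(F)\to0 .
\]
Its zeroth homology is $\Sym_d(\coker\varphi)$. Computing torsion from such strands by duality is a well-known technique going back to Jouanolou; see \cite{Weaver} for an account with applications to differentials. We need the following simple instance.

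\begin{lemma}\label{length}
Let $(R,\m)$ be a Gorenstein local ring of dimension $d\geq1$. If $\mathbb K_d(\varphi)_\p$ is acyclic for all primes $\p\neq\m$, then
\[
\lambda\big(H^0_\m(\Sym_d(\coker\varphi))\big)=\lambda\big(\ext{d}\coker\varphi^*\big)<\infty .
\]
\end{lemma}

\begin{proof}
By the acyclicity lemma \cite[20.11]{Eis}, $\mathbb K_d(\varphi)$ is a free resolution of $M=\Sym_d(\coker\varphi)$. The dual of its leftmost map is
\[
\ext{d-1}G^*\otimes F^*\to\ext{d}G^*,\qquad w\otimes\xi\mapsto\pm\, w\wedge\varphi^*(\xi).
\]
Hence $\Ext^d_R(M,R)\cong\ext{d}\coker\varphi^*$. By local duality, the Matlis dual of this module is $H^0_\m(M)$.
\end{proof}

\section{Cohen-Macaulay Rees algebras of modules of differentials}

We begin with the one step that involves differentiation. For $t=1$ it says that $I_1(\theta')\neq I_1(\theta)$, which is the case treated in \cite{SUV2012}. The argument is modeled on the classical proof, by differentiating along arcs, that a power series without constant term is integral over the ideal of its partial derivatives \cite[Section 7.1]{HS}. Derivations and valuations are combined in a related way in \cite{Hubl}.

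\begin{prop}\label{key}
Let $R$ be as in \eqref{setting}, with $c\geq d\geq1$. Let $\theta'$ consist of the last $t=c-d+1$ rows of $\theta$, and assume that $I_t(\theta')$ is $\m$-primary. Set $Q=\coker\theta^*$ and $Q'=\coker\theta'^*$. Then the natural surjection $\ext{d}Q'\to\ext{d}Q$ is not an isomorphism.
\end{prop}

\begin{proof}
Let $\Theta'$ consist of the last $t$ rows of $\Theta$. The proper ideal $I_t(\Theta')$ of $P$ has height at most $c-t+1=d$ \cite[13.10]{Mat}. So $\widehat P/I_t(\Theta')\widehat P$ has a quotient $D$ that is a domain of dimension at least $c$. Since $D/(f_1,\ldots,f_c)$ is Artinian, the $f_j$ are a system of parameters of $D$. By Cohen's structure theorem \cite[28.3 and 29.4]{Mat}, $D$ has a coefficient field $K\supseteq k$ and is finite over the power series ring $K[[f_1,\ldots,f_c]]$.

Let $L$ be an algebraic closure of the rational function field $K(y_1,\ldots,y_c)$. The substitution $f_j\mapsto y_jw$ embeds $K[[f_1,\ldots,f_c]]$ in $L[[w]]$. By the Newton-Puiseux theorem \cite[13.15]{Eis}, it extends to an embedding of $D$ in $V=L[[z]]$, where $z^N=w$ for some $N\geq1$. The maximal ideal of $D$ is nilpotent modulo the $f_j$, so it maps into $zV$. We obtain a $k$-algebra map $\gamma\colon P\to V$ with
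\[
\gamma(f_j)=y_jz^N,\qquad \gamma(X_i)\in K+zV,\qquad \gamma(I_t(\Theta'))=0 .
\]
In particular, $\overline V=V/z^NV$ is an $R$-algebra.

Extend each $\partial/\partial y_l$ to a $K$-derivation $\partial_l$ of $L$, and let it act on $V$ coefficientwise. Applying $\partial_l$ to the equations $\gamma(f_j)=y_jz^N$, the chain rule gives
\[
\gamma(\Theta)^*\cdot\big(\partial_l\gamma(X_i)\big)_{i,l}=z^N\cdot\mathrm{Id}_c .
\]
Every $\partial_l\gamma(X_i)$ is divisible by $z$, so $z^{N-1}$ annihilates $\coker\gamma(\Theta)^*$. Hence it annihilates $Q\otimes_R\overline V$ and $(\ext{d}Q)\otimes_R\overline V$.

On the other hand, $\gamma(\Theta')$ has rank at most $t-1=c-d$. As $V$ is a discrete valuation ring, $\coker\gamma(\Theta')^*$ maps onto $V^d$. Therefore $(\ext{d}Q')\otimes_R\overline V$ maps onto $\ext{d}\,\overline V{}^d=\overline V$, and is not annihilated by $z^{N-1}$.
\end{proof}

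The Cohen-Macaulay hypothesis enters only through a bound on the reduction number. This bound is known; see \cite{JK} for ideals and \cite[Section 4]{SUV2003} for modules. We include a direct proof.

\begin{lemma}\label{reduction}
Let $R$ be as in \eqref{setting}, with $d\geq1$ and $s=d+e-1\leq n$. Assume that $\Rees=\Rees(\Omega_k(R))$ is Cohen-Macaulay. After a $k$-linear change of the variables $X_i$, the submodule $U=R\,\mathrm dX_1+\cdots+R\,\mathrm dX_s$ of $\Omega_k(R)$ satisfies $\Rees_d=U\Rees_{d-1}$.
\end{lemma}

\begin{proof}
By \eqref{dims}, after a general change of variables $\Rees/\m\Rees$ is finite over the subalgebra generated by $U$. By Nakayama's lemma, $\Rees$ is then a finite graded module over $B=P[T_1,\ldots,T_s]$, where $T_i$ acts as $\mathrm dX_i$. It is Cohen-Macaulay of codimension $g=c+d-1$. Hence the dual of its minimal graded free resolution $\mathbb F$ is the minimal graded free resolution of $W=\Ext^g_B(\Rees,B)$.

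We claim that $W$ vanishes in degrees below $1-d$. If $a$ is a nonzerodivisor of $R$, then $\Rees/a\Rees$ has codimension greater than $g$, so $\Ext^g_B(\Rees/a\Rees,B)=0$ and $a$ is a nonzerodivisor on $W$. It thus suffices to check the claim at each minimal prime $\p$ of $R$. There $\Rees_\p$ is a polynomial ring in $e$ variables over the field $R_\p$, and $U$ spans its linear forms, by finiteness. So $\Rees_\p$ is the quotient of $B_\p$ by a regular sequence consisting of $f_1,\ldots,f_c$, of degree zero, and $s-e=d-1$ linear forms. The Koszul complex gives $W_\p\cong\Rees_\p(d-1)$, which proves the claim.

Consequently, all modules in the minimal resolution $\mathbb F^*$ of $W$ are generated in degrees at least $1-d$. So $\mathbb F_0$, and with it the $B$-module $\Rees$, is generated in degrees at most $d-1$.
\end{proof}

The main result now follows by counting lengths.

\begin{thm}\label{main}
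Let $R$ be a reduced algebra essentially of finite type over a field $k$ of characteristic zero, and assume that $R$ is locally a complete intersection. If $\Rees(\Omega_k(R))$ is Cohen-Macaulay, then $\edim R_\p\leq2\dim R_\p-1$ for every non-minimal prime $\p$.
\end{thm}

\begin{proof}
Suppose not, and localize at a non-minimal prime of least height at which the inequality fails. Then $R$ is as in \eqref{setting}, with $d\geq1$. Write $E=\Omega_k(R)$ and $s=d+e-1$. By \eqref{mu} we have $n\geq\mu(E)>s$, while Theorem~\ref{avramov} applies to $E_\p$ for every $\p\neq\m$. Hence the torsion of $\Sym_d(E)$ lies in $H^0_\m(\Sym_d(E))$, and $\mathbb K_d(\theta)_\p$ is acyclic for $\p\neq\m$.

Choose $U$ as in Lemma~\ref{reduction}. The module $C=E/U$ is nonzero, and is presented by the matrix $\theta'$ formed by the last $t=n-s=c-d+1\geq1$ rows of $\theta$. Since $\Sym_d(C)=\Sym_d(E)/U\Sym_{d-1}(E)$, the equality $\Rees_d=U\Rees_{d-1}$ shows that
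\begin{equation}\label{onto}
H^0_\m(\Sym_d(E))\longrightarrow\Sym_d(C)\quad\text{is surjective.}
\end{equation}
So $\Sym_d(C)$ has finite length. As $C$ has the same support, $I_t(\theta')$ is $\m$-primary.

For $\p\neq\m$ the map $\theta'_\p$ is therefore a split surjection. In suitable bases, its linear forms are $t$ variables and $c-t=d-1$ zeros. Their Koszul homology is $\bigwedge R_\p^{d-1}$, which vanishes in degree $d$, so $\mathbb K_d(\theta')_\p$ is exact. Thus Lemma~\ref{length} applies to both $\theta'$ and $\theta$, and \eqref{onto} yields
\[
\lambda\big(\ext{d}\coker\theta'^*\big)=\lambda(\Sym_d(C))\leq\lambda\big(H^0_\m(\Sym_d(E))\big)=\lambda\big(\ext{d}\coker\theta^*\big)<\infty .
\]
The surjection $\ext{d}\coker\theta'^*\to\ext{d}\coker\theta^*$ must then be an isomorphism, contradicting Proposition~\ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CDthm}]
Since $\dim R\geq1$, no minimal prime contains $R_+$. By (i), the localizations of $R$ at its minimal primes are fields. Being Cohen-Macaulay, $R$ is therefore reduced, and Theorem~\ref{main} applies.
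\end{proof}

\begin{cor}
Let $R$ be a reduced, locally complete intersection algebra essentially of finite type over a field $k$ of characteristic zero. The following are equivalent:
\begin{itemize}
\item[(a)] $\Rees(\Omega_k(R))$ is Cohen-Macaulay;
\item[(b)] condition $F_1$ holds;
\item[(c)] $\Omega_k(R)$ is of linear type.
\end{itemize}
\end{cor}

\begin{proof}
Theorem~\ref{main} shows that (a) implies (b), and Theorem~\ref{avramov} shows that (b) implies (a) and (c). If (c) holds, localize at a non-minimal prime. The special fiber of the Rees algebra is then a polynomial ring in $\mu(\Omega_k(R))$ variables, so (b) follows from \eqref{dims} and \eqref{mu}.
\end{proof}

The assumption on the characteristic cannot be dropped. For the cusp $R=k[X,Y]/(Y^2-X^3)$ in characteristic two, $\Omega_k(R)\cong R\oplus R/(X^2)$. Its Rees algebra is a polynomial ring over $R$, hence Cohen-Macaulay, although $F_1$ fails at the origin.

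\begin{thebibliography}{99}

\bibitem{Avramov} L.~L. Avramov, \emph{Complete intersections and symmetric algebras}, J. Algebra \textbf{73} (1981), 248--263.

\bibitem{CD} A. Costantini and T. Dang, \emph{On the Cohen-Macaulay property of the Rees algebra of the module of differentials}, arXiv:2007.15772.

\bibitem{Eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{Hubl} R. H\"ubl, \emph{Evolutions and valuations associated to an ideal}, J. Reine Angew. Math. \textbf{517} (1999), 81--101.

\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral Closure of Ideals, Rings, and Modules}, Cambridge University Press, 2006.

\bibitem{JK} B. Johnston and D. Katz, \emph{Castelnuovo regularity and graded rings associated to an ideal}, Proc. Amer. Math. Soc. \textbf{123} (1995), 727--734.

\bibitem{Kunz} E. Kunz, \emph{K\"ahler Differentials}, Vieweg, 1986.

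\bibitem{Mat} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{SUV2003} A. Simis, B. Ulrich and W.~V. Vasconcelos, \emph{Rees algebras of modules}, Proc. London Math. Soc. \textbf{87} (2003), 610--646.

\bibitem{SUV2012} A. Simis, B. Ulrich and W.~V. Vasconcelos, \emph{Tangent algebras}, Trans. Amer. Math. Soc. \textbf{364} (2012), 571--594.

\bibitem{Weaver} M. Weaver, \emph{Duality and the equations of Rees rings and tangent algebras}, arXiv:2406.06766.

\end{thebibliography}

\end{document}
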